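\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\QSym}{\mathit{QSym}}
\newcommand{\WQSym}{\mathbf{WQSym}}
\newcommand{\Sol}{\mathcal{S}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\tM}{\widetilde{M}}
\DeclareMathOperator{\Ker}{Ker}

\title[Quasi-symmetric functions and Young diagrams]
{Quasi-symmetric functions and Young diagrams:\\ a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Aval, F\'eray, Novelli and Thibon showed that the polynomials in infinitely
many variables in which two equal consecutive arguments cancel form an algebra
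isomorphic to $\QSym$, or to $\WQSym$ if the variables do not commute.
We obtain both theorems from one short argument, which checks directly that
setting every other variable to zero is an isomorphism. It needs no Hopf
algebra and no dimension count, and it works over any commutative ring.
\end{abstract}

\maketitle

\section{Introduction}

This note deals with a question raised and answered by Aval, F\'eray, Novelli
and Thibon \cite{AFNT}:
\begin{quote}
Which polynomials $f$ in infinitely many variables satisfy, for every
$i\ge 1$,
\begin{equation}\label{EqCancel}
f(x_1,x_2,\dots)\big|_{x_{i+1}=x_i}
= f(x_1,\dots,x_{i-1},x_{i+2},\dots)\ ?
\end{equation}
\end{quote}
The solutions form an algebra, denoted by $\Sol$.

\subsection{Motivation: corners of Young diagrams}

In the Russian convention, the border of a Young diagram is a broken line with
slopes $\pm1$. The abscissas $x_1>\dots>x_{2m+1}$ of its corners are the
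\emph{interlacing coordinates} of the diagram. If two consecutive corners are
moved to the same point, both disappear. Equation \eqref{EqCancel} asks that
$f$ ignore such fictitious pairs of corners.

\subsection{Solution}

The main theorem of \cite{AFNT} is the following quasi-symmetric counterpart of
Stembridge's characterization of supersymmetric polynomials \cite{Ste85}.

\begin{theorem}[{\cite[Theorems 1.1 and 3.1]{AFNT}}]\label{ThmC}
The algebra $\Sol$ is isomorphic to the algebra $\QSym$ of quasi-symmetric
functions. An isomorphism $\QSym\to\Sol$ is given by evaluation on the virtual
alphabet $\X=\ominus(x_1)\oplus(x_2)\ominus(x_3)\oplus\cdots$.
\end{theorem}

The known proofs start by constructing the map $F\mapsto F(\X)$. This is done
with the coproduct and antipode of $\QSym$ in \cite[Section 2]{AFNT}, and more
briefly with noncommutative symmetric functions in \cite[Appendix]{AFNT} and
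\cite{AFNT2}. One then shows that the images of a basis are independent
solutions, bounds the dimension of $\Sol$ from above in each degree, and
compares the two numbers. Compatibility with products is a further point,
supplied by Hopf algebra calculus.

We go in the opposite direction, where the map is a plain substitution:
\begin{equation}\label{EqRho}
\rho(f)=f(0,x_1,0,x_2,0,x_3,\dots).
\end{equation}
Now compatibility with products is automatic, and quasi-symmetry of $\rho(f)$
is a special case of \eqref{EqCancel}. Injectivity is read off a single
coefficient, and surjectivity comes from a sum whose terms cancel in pairs.

Several ingredients are borrowed. The specialization \eqref{EqRho} occurs in
\cite{AFNT}, where it is applied to polynomials already known to be of the form
$F(\X)$. Our injectivity argument extracts a coefficient from
\eqref{EqCancel}, as does the dimension bound of that paper. The description of
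quasi-symmetry by insertion of zeros is well known, see for instance
\cite[Section 3.1]{DET}. Finally, our explicit solutions are those of
\cite{AFNT}, written as sums of the kind used for enriched $P$-partitions
\cite{Ste97} and super quasi-symmetric functions \cite[Section 2.4]{HHLRU}.
Our contribution is the observation that $\rho$ can be shown to be bijective
directly, so that the rest of the construction can be dropped.

\subsection{Noncommuting variables}

Equation \eqref{EqCancel} still makes sense if the variables do not commute.

\begin{theorem}[{\cite[Theorems 1.2 and 5.1, Corollary 5.2]{AFNT}}]
\label{ThmNC}
In noncommuting variables, $\Sol$ is isomorphic to the algebra $\WQSym$ of word
quasi-symmetric functions. An isomorphism $\WQSym\to\Sol$ is given by
evaluation on the noncommutative analogue $\A$ of $\X$.
\end{theorem}

In \cite{AFNT}, this case requires a new definition of the virtual alphabet, a
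lifting of the commutative cancellations, a second dimension count and a
separate proof of multiplicativity. Our argument never exchanges two variables,
so it proves Theorems \ref{ThmC} and \ref{ThmNC} at the same time. It is given
in Section \ref{SectSolution}.

\subsection{Consequences for Young diagrams}

In Section \ref{SectYoung}, which is not needed for the two theorems, we turn to
multirectangular coordinates. One linear change of variables recovers the
description in \cite{AFNT} of the corresponding algebras. This includes the
noncommutative kernel theorem to which Section 6 of that paper is devoted.

\section{Definitions and notations}\label{SectDef}

Coefficients lie in any commutative ring. The variables $x_1,x_2,\dots$ either
all commute or are free noncommuting variables, in which case a monomial is a
word. We use the same notation in both cases.

\subsection{Stable polynomials}

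A \emph{stable polynomial}, or polynomial in infinitely many variables, is a
possibly infinite linear combination $f$ of monomials of bounded degree.
Equivalently, it is the sequence of its truncations
$f_n=f(x_1,\dots,x_n,0,0,\dots)$. A monomial \emph{occurs} in $f$ if its
coefficient is nonzero.

We may replace each variable by a variable or by $0$, provided that no variable
is used infinitely often. Such a substitution is a morphism of graded algebras.
Hence $\Sol$ is a graded algebra and $\rho$ is a morphism. Note that, by
\eqref{EqCancel}, a solution is unchanged when two consecutive zeros are
inserted among its arguments.

\subsection{Quasi-symmetric functions}

A monomial $u=u(x_1,\dots,x_r)$ is \emph{packed} if the variables it contains
are exactly $x_1,\dots,x_r$, for some $r\ge0$. A stable polynomial is
\emph{quasi-symmetric} if, for all packed $u$ and all $j_1<\dots<j_r$, the
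monomials $u$ and $u(x_{j_1},\dots,x_{j_r})$ have the same coefficient in it.
The algebra $\QQ$ of these polynomials therefore has the basis
\[
M_u=\sum_{j_1<\dots<j_r}u(x_{j_1},\dots,x_{j_r}),\qquad u\text{ packed}.
\]
It is $\QSym$ \cite{Ges} if the variables commute, and $\WQSym$ (see \cite{NT})
if they do not.

\section{Solution of the equation}\label{SectSolution}

\subsection{The isomorphism}

Call a sequence of positive integers $j_1\le\dots\le j_r$ \emph{admissible} if
no even value is repeated in it. For a packed monomial $u$, put
\begin{equation}\label{EqTilde}
\tM_u=\sum_{(j_1,\dots,j_r)\text{ admissible}}
(-1)^{j_1+\dots+j_r}\,u(x_{j_1},\dots,x_{j_r}).
\end{equation}
Each monomial arises from finitely many sequences, so $\tM_u$ is a stable
polynomial.

\begin{theorem}\label{ThmMain}
The substitution $\rho$ is an isomorphism of graded algebras from $\Sol$ to
$\QQ$. Its inverse sends $M_u$ to $\tM_u$.
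\end{theorem}

\begin{proof}
\emph{The image lies in $\QQ$.}
Let $f\in\Sol$ and $F=\rho(f)$. Inserting one zero among the arguments of $F$
inserts two consecutive zeros among those of $f$, so that
\[
F(x_1,\dots,x_{i-1},0,x_i,x_{i+1},\dots)=F .
\]
In other words, adding $1$ to all indices $\ge i$ in a monomial does not change
its coefficient in $F$. Such moves lead from a packed monomial $u$ to every
$u(x_{j_1},\dots,x_{j_r})$ with $j_1<\dots<j_r$. Thus $F\in\QQ$.

\medskip
\emph{Injectivity.}
Let $f\in\Sol$ be nonzero. Choose a monomial $w$ occurring in $f$ whose total
degree in the odd-indexed variables is minimal. If this degree is zero, then
$\rho(f)\neq0$. Suppose instead that $w$ contains $x_i$ with $i$ odd. Since
$f(x_1,\dots,x_i,0,0,x_{i+1},\dots)=f$, we may add $2$ to all indices $>i$ in
$w$, and so assume that $w$ does not contain $x_{i+1}$.

Now replace $x_{i+1}$ by $x_i$. The other monomials sent to $w$ are obtained
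from $w$ by turning some factors $x_i$ into $x_{i+1}$, and by minimality none of
them occurs in $f$. Hence $w$ occurs on the left-hand side of \eqref{EqCancel}.
This is absurd, as the right-hand side does not contain $x_i$.

\medskip
\emph{Surjectivity.}
The admissible sequences with only even entries are the strictly increasing
ones, and their sign is $+$. Thus $\rho(\tM_u)=M_u$, and it remains to check
that $\tM_u$ satisfies \eqref{EqCancel}.

In an admissible sequence, the entries equal to $i$ or $i+1$ form a block. If
this block is not empty and the other entries are fixed, it can be filled in
exactly two ways: the even element of $\{i,i+1\}$ is used once, or not at all.
The two resulting terms of \eqref{EqTilde} have opposite signs, so they cancel
when $x_{i+1}=x_i$. Only the sequences avoiding $i$ and $i+1$ remain. Since a
shift by $2$ preserves parity, their sum is
$\tM_u(x_1,\dots,x_{i-1},x_{i+2},\dots)$.
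\end{proof}

\begin{example}
For the word $u=x_1x_2x_1$, the truncation of $\tM_u$ to three variables is
\[
x_1^3-x_1x_2x_1+x_1x_3x_1-x_2x_3x_2+x_3^3 .
\]
If $x_2=x_1$, the first four terms cancel in pairs and $x_3^3$ is left. If
$x_3=x_2$, the last four cancel in pairs and $x_1^3$ is left.
\end{example}

\subsection{Translation into virtual alphabets}

The isomorphisms in Theorems \ref{ThmC} and \ref{ThmNC} are now established. To
obtain the second sentence of each, we recall what the notations $F(\X)$ and
$F(\A)$ mean in \cite{AFNT}, and see that both denote $\rho^{-1}(F)$.

In commuting variables, write $M_I$ for $M_u$ when $I=(i_1,\dots,i_r)$ and
$u=x_1^{i_1}\cdots x_r^{i_r}$. By definition,
\[
M_I(\X)=\sum_{I=I_1I_2I_3\cdots}
S(M_{I_1})(x_1)\;M_{I_2}(x_2)\;S(M_{I_3})(x_3)\cdots,
\]
where $I$ is cut into consecutive, possibly empty, pieces. Here $S$ is the
antipode \cite{Ehr,MR}: if $J$ has $\ell$ parts, $S(M_J)$ is $(-1)^{\ell}$ times
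the sum of the $M_K$ over the coarsenings $K$ of the reversal of $J$. Let $|J|$
be the sum of the parts of $J$. In a single variable,
$S(M_J)(x)=(-1)^{\ell}x^{|J|}$, while $M_J(x)$ is $x^{|J|}$ for $\ell\le1$ and
$0$ otherwise. If $j_k$ denotes the index of the piece containing the $k$-th
part of $I$, the sum above is therefore \eqref{EqTilde}, term by term.

In noncommuting variables, $M_u(\A)$ is first defined for words $u$ with weakly
increasing indices, by sorting the letters in each monomial of the commutative
polynomial $M_u(\X)$. This gives $\tM_u$, because all words in \eqref{EqTilde}
are then sorted. The definition is extended to a rearrangement of $u$ by
applying the same permutation of positions to every monomial, and
\eqref{EqTilde} obeys this rule. Hence $M_u(\A)=\tM_u$ for all $u$.

\section{Multirectangular coordinates}\label{SectYoung}

In this section the coefficients are complex numbers.

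\subsection{A change of variables}

A solution amounts to a sequence $(f_n)_{n\text{ odd}}$ of polynomials of
bounded degree such that
\begin{equation}\label{EqTrunc}
f_n\big|_{x_{i+1}=x_i}=f_{n-2}(x_1,\dots,x_{i-1},x_{i+2},\dots,x_n)
\qquad(1\le i<n),
\end{equation}
since stability is the special case $x_{n-1}=x_n=0$. For $n=2m+1$, the
\emph{multirectangular coordinates}, a variant of those of Stanley \cite{Sta},
are
\[
p_i=x_{2i-1}-x_{2i},\qquad q_i=x_{2i}-x_{2i+1}\qquad(1\le i\le m).
\]
They form a basis of the space $D_n$ of linear forms in $x_1,\dots,x_n$ whose
coefficients sum to $0$. Consider also the solution
$s=\tM_{x_1}=\sum_j(-1)^jx_j$. The coefficients of $s_n$ sum to $-1$. Thus $f_n$
is, in a unique way, a polynomial in the $p_i$, the $q_i$ and $s_n$.

Let $\Sol'$ be the algebra of solutions whose odd truncations involve only the
$p_i$ and $q_i$. For these, \eqref{EqTrunc} says that a zero entry of
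$(p_1,q_1,\dots,p_m,q_m)$ may be deleted if its two neighbours are replaced by
their sum; at either end of the list, it is deleted along with its only
neighbour. This is the system studied in \cite[Sections 4.2 and 6.1]{AFNT}. The
change of coordinates $\Phi$ considered there sets $s_n=0$ in each odd
truncation.

In the noncommutative case, let $E\subseteq\{1,\dots,d\}$ and let $h$ be
homogeneous of degree $d-|E|$. We write $\iota_E(h)$ for the result of inserting
factors $s$ into every word of $h$, so that they occupy the positions in $E$.

\begin{proposition}\label{PropSplit}
In commuting variables, the solutions are the finite sums $\sum_kh_ks^k$ with
$h_k\in\Sol'$. In noncommuting variables, the homogeneous solutions of degree
$d$ are the sums $\sum_E\iota_E(h_E)$ with $h_E\in\Sol'$ homogeneous of degree
$d-|E|$. Both expansions are unique.
\end{proposition}

\begin{proof}
For odd $n$, any $f_n$ has a unique expansion of this shape, with $s_n$ in place
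of $s$ and with coefficients $h_{k,n}$, or $h_{E,n}$, in the algebra generated by
$D_n$. The two substitutions in \eqref{EqTrunc} preserve the sum of the
coefficients of a linear form, so they map $D_n$ and $D_{n-2}$ into $D_n$. They
also send $s_n$ and $s_{n-2}$ to the same form $s'\notin D_n$. Expansions with
respect to $s'$ are again unique. Hence $(f_n)$ satisfies \eqref{EqTrunc} if and
only if each sequence $(h_{k,n})_n$, or $(h_{E,n})_n$, does.
\end{proof}

In particular $\Phi(f)$ is $h_0$, or $h_\emptyset$, and $\Phi$ is a surjective
morphism of graded algebras from $\Sol$ to $\Sol'$.

\subsection{The two kernels}

Write $M_1=\rho(s)=x_1+x_2+\cdots$.

\begin{corollary}[{\cite[Sections 4.1 and 4.3]{AFNT}}]
In commuting variables, $\Ker\Phi=s\Sol$, and this is the set of solutions
vanishing on all Young diagrams. Consequently
$\Sol'\simeq\QSym/\langle M_1\rangle$.
\end{corollary}

\begin{proof}
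The kernel is given by Proposition \ref{PropSplit}, and the quotient by Theorem
\ref{ThmMain}. The interlacing coordinates of diagrams are the strictly
decreasing integer sequences of odd length with alternating sum zero
\cite[Proposition 2.4]{IO}. On them, $s_n=0$ and the $p_i,q_i$ take arbitrary
positive integer values. So $f$ vanishes on all of them exactly when
$\Phi(f)=0$.
\end{proof}

\begin{corollary}[{\cite[Section 6.5]{AFNT}}]
In noncommuting variables, $\rho(\Ker\Phi)$ is spanned by the products $GM_1$,
with $G\in\WQSym$ homogeneous, and their images under permutations of positions.
It is the smallest homogeneous two-sided ideal which contains $M_1$ and is
stable under these permutations. In degree $d$, the dimensions of $\Sol'$ and of
$\Ker\Phi$ count the set compositions of $\{1,\dots,d\}$ with an even,
respectively odd, number of blocks.
\end{corollary}

\begin{proof}
Both $\rho$ and $\Phi$ commute with permutations of positions, and $\Phi(s)=0$.
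So $\rho(\Ker\Phi)$ is a stable homogeneous ideal containing $M_1$. Moreover,
$\Ker\Phi$ is spanned by the $\iota_E(h)$ with $h\in\Sol'$ and $E\ne\emptyset$,
and $\iota_E(h)$ is obtained from $hs^{|E|}$ by permuting positions. This proves
the first two claims.

Packed words of length $d$ encode the set compositions of $\{1,\dots,d\}$. Let
$b_d$ be their number, and let $e_d$ be the dimension of $\Sol'$ in degree $d$.
Theorem \ref{ThmMain} and Proposition \ref{PropSplit} give
\[
b_d=\sum_{k=0}^d\binom dk e_{d-k}\qquad(d\ge0),
\]
and these relations determine the $e_d$. The numbers of set compositions with an
even number of blocks satisfy them too: the term $k=0$ counts the even
compositions, and the term $k\ge1$ counts the odd ones whose first block has size
$k$. This identifies $e_d$, and the kernel has dimension $b_d-e_d$.
\end{proof}

\end{document}
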